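\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bk}{\mathbb K}
\newcommand{\bh}{\mathbb H}
\newcommand\F{\mathcal F}
\newcommand\T{\mathcal T}
\newcommand\M{\mathcal M}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On ground fields of arithmetic hyperbolic groups generated by elements of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikulin proved that the ground fields of arithmetic hyperbolic reflection groups of all dimensions $n\ge 3$ form one finite set, and that their degrees are at most $909$.

We prove that the set remains finite, for all dimensions together, if rotations are allowed as generators along with reflections. For groups generated by arbitrary elements of finite order, we bound the degree by $890$ if $n=3$, and in general both by $900\,n^2\ln n$ and by $C(\ln n)^{39}$ with an absolute constant $C$.
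\end{abstract}

\section{Introduction}

This paper extends the main theorem of Nikulin's paper \cite{Nik}. For the history of the subject we refer to the survey \cite{Bel}. As in \cite{Nik}, arithmetic groups are those defined by quadratic forms over totally real fields.

Nikulin showed that the ground fields of arithmetic hyperbolic reflection groups of dimension $n\ge3$ lie in a finite set of fields of degree at most $909$. This number came from dimension $3$; for $n\ge4$ his bound was $138$. The best published bounds are now $7$ for $n=2$ \cite{Lin}, $9$ for $n=3$ \cite{BL}, and $25$ in general \cite{NikT,BL}.

Here we weaken the assumption on the generators. A \emph{rotation} is an isometry of finite order whose fixed set has codimension two. We prove that \emph{one finite set contains the ground fields of all arithmetic groups generated by reflections and rotations, in all dimensions $n\ge3$}. By \cite{Arm} and \cite{La}, this covers all arithmetic orbifolds whose underlying space is a simply connected PL manifold, for example a sphere or a ball. Such a group need not have a Coxeter chamber. Moreover, we know of no analogue for these groups of Vinberg's bound $n<30$ (see Petrunin's question in \cite[Sec.~1]{Bel}), so all estimates have to be independent of $n$.

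For arithmetic groups generated by \emph{arbitrary} elements of finite order, we bound the degree by $890$ in dimension $3$. Thus Nikulin's bound for this dimension holds with no reflections at all. In dimension $n$ we obtain the explicit bound $900\,n^2\ln n$, and also the bound $C(\ln n)^{39}$.

The closest earlier work is that of Fisher and Hurtado \cite{FH}. They reproved the boundedness of the degree for reflection groups of a fixed dimension, without an explicit constant, using the arithmetic Margulis lemma of \cite{FHR}, which rests on Breuillard's height gap theorem \cite{Br}. They also suggested that such ideas could apply to groups generated by torsion. We follow this plan. A finiteness theorem for cocompact arithmetic Kleinian groups generated by torsion is stated in the preprint \cite{BelK}; we do not use it.

We do not lower the bounds $9$ and $25$ for reflection groups themselves, and we have not computed the degree bound for groups generated by reflections and rotations. For arbitrary elements of finite order we expect a bound independent of $n$, but we were unable to remove the power of $\ln n$.

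\section{Ground fields of arithmetic groups generated by elements of finite order in dimensions $n\ge3$}

Let $\bk\subset\br$ be a totally real field of degree $N$. Let $V$ be a quadratic space over $\bk$ of signature $(n,1)$ which is positive definite for all other embeddings of $\bk$. The space $\bh^n$ is a sheet of the hyperboloid $\ip xx=-1$ in $V\otimes_\bk\br$. A group $\Gamma$ of isometries of $\bh^n$ is \emph{arithmetic with ground field $\bk$} if it is commensurable with the group of isometries preserving a lattice in $V$. The result which we extend is the following.

\begin{theorem}[\cite{Nik}]
The ground fields of arithmetic groups generated by reflections, in all dimensions $n\ge3$, form a finite set. Their degrees are at most $909$.
\end{theorem}

We always assume that $\bk\ne\bq$. Then $\Gamma$ is cocompact. Its elements have finite order or are loxodromic, and two axes of loxodromic elements with a common end coincide. A subgroup is \emph{elementary} if it preserves a point or a line of $\bh^n$. The letter $C$ denotes absolute constants, not always the same.

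We put $|\gamma|_x=d(x,\gamma x)$ and $\ell(\gamma)=\min_x|\gamma|_x$. A point $x$ defines the Euclidean norm $\|v\|_x^2=\ip vv+2\ip vx^2$, for which $\gamma$ has operator norm $\exp|\gamma|_x$. Suppose that $\gamma$ preserves a point or a line $H$. Write $x=p\cosh\rho+e\sinh\rho$, where $p\in H$, $\rho\ge0$, and $e$ is a unit vector orthogonal to $H$. Then
\begin{equation}\label{disp}
\cosh|\gamma|_x-1=\cosh^2\!\rho\,(\cosh|\gamma|_p-1)+\sinh^2\!\rho\,(1-\ip e{\gamma e}).
\end{equation}

\begin{definition}
A set $\T\subset\Gamma$ of elements of finite order is \emph{closed} if it contains $1$, is invariant under inversion and conjugation, and contains $st$ whenever $s,t\in\T$ have a common fixed point in $\bh^n$.
\end{definition}

The set of all elements of finite order is closed. A second example comes from the following consequence of Lange's characterization of the quotients $\br^n/F$ which are PL manifolds with boundary. It depends on the classification in \cite{LM}.

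\begin{theorem}[\cite{La}]\label{lange}
If a finite group $F\subset O(n)$ is generated by reflections and rotations, then so is the stabilizer in $F$ of every vector.
\end{theorem}

Let $\T_\rot$ be the union of the finite subgroups of $\Gamma$ generated by reflections and rotations. By Theorem \ref{lange}, an element of $\T_\rot$ fixing a point $p$ is a product of reflections and rotations of $\Gamma$ fixing $p$. Hence $\T_\rot$ is closed.

Let $\T$ be closed. A point of a line $H$ is a \emph{centre} if it is fixed by an element of $\T$ which reverses $H$. We call $H$ \emph{marked} if it has two distinct centres at distance at most $3.75$. In this case let $E_H$ be the group generated by the elements of $\T$ preserving $H$. We put
$$
\Sigma(\T)=\T\cup\bigcup_{H\ \mathrm{marked}}E_H .
$$
The centres form a discrete subset of $H$ which is symmetric about each of its points, hence an arithmetic progression. The elements of $\T$ fixing $H$ pointwise form a normal subgroup $E_0$ of $E_H$. Modulo $E_0$ there is just one reversing element of $\T$ for each centre. So $E_H/E_0$ is generated by two involutions with adjacent centres, and it acts faithfully on $H$. This gives:

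\medskip
(*) \emph{All elements of finite order of $\Sigma(\T)$ belong to $\T$. The axis of a loxodromic $s\in\Sigma(\T)$ is marked, and its adjacent centres are at distance at most $\min\{\ell(s),7.5\}/2$.}

\begin{definition}
A set $S\subset\Gamma$ is \emph{narrow} if it generates a non-elementary group and there is a point $x$ with $|s|_x\le12$ for all $s\in S$.

We denote by $\F_n(12)$ the set of ground fields of $n$-dimensional arithmetic groups containing a narrow set.

We denote by $\F_\rot(12)$ the set of ground fields of arithmetic groups, of all dimensions $n\ge4$, which are generated by reflections and rotations and for which $\Sigma(\T_\rot)$ contains a narrow set.
\end{definition}

\begin{theorem}\label{thnarrow}
The sets $\F_\rot(12)$ and $\F_n(12)$, $n\ge3$, are finite. Fields from $\F_3(12)$ have degree at most $890$. Fields from $\F_n(12)$ have degree at most $900\,n^2\ln n$ and at most $C(\ln n)^{39}$.
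\end{theorem}

Section \ref{secnarrow} is devoted to the proof. Our main result is as follows.

\begin{theorem}\label{thmain}
Let $\Gamma$ be an arithmetic group of dimension $n\ge3$ with ground field $\bk$.

(a) If $\Gamma$ is generated by reflections and rotations, then $\bk$ belongs to the finite set $\{\bq\}\cup\F_3(12)\cup\F_\rot(12)$, which does not depend on $n$.

(b) If $\Gamma$ is generated by elements of finite order, then $\bk$ belongs to the finite set $\{\bq\}\cup\F_n(12)$. In particular, $[\bk:\bq]\le890$ if $n=3$, and for all $n$
$$
[\bk:\bq]\le\min\{900\,n^2\ln n,\ C(\ln n)^{39}\}.
$$
\end{theorem}

We need two lemmas. In both, $\Gamma$ is any discrete cocompact group, and $\Sigma\ne\{1\}$ is a subset containing $1$ and invariant under inversion and conjugation.

For $s\ne1$ of finite order we put $U(s)=\{x:\sinh(|s|_x/2)\le\pi\}$. For a loxodromic $s$ with axis $H$ and $b=\ell(s)$, we define $w$ by $b\sinh w=2\pi$ and put
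$$
U(s)=\{x:\ d(x,H)\le w,\ \ \sinh(|s|_x/2)\le\cosh w\,\sinh(b/2)\}.
$$
The first lemma adapts the area argument used for Dehn fillings by Gromov and Thurston, Agol \cite{Ag} and Lackenby \cite{Lac}.

\begin{lemma}\label{planar}
Suppose that $st\in\Sigma$ whenever $s,t\in\Sigma\setminus\{1\}$ and $U(s)\cap U(t)\ne\emptyset$. Then the axis of any loxodromic product $g$ of elements of $\Sigma$ meets some $U(s)$, $s\in\Sigma\setminus\{1\}$.
\end{lemma}

\begin{proof}
Assume the contrary, and write $g=s_1\cdots s_m$ with $s_i\in\Sigma$ and $m$ minimal. Then $m\ge2$, since $U(g)$ contains the axis of $g$. This relation defines a homomorphism to $\Gamma$ from the fundamental group of a sphere with holes $0,1,\dots,m$, the hole $0$ corresponding to $g$.

Consider a simple arc joining two different holes $i,j\ge1$. The ends of a lift of this arc to the universal cover determine conjugates $s,t$ of $s_i,s_j$. By the braid group action, they are adjacent factors in a factorization of length $m$ of a conjugate of $g$. Minimality gives
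\begin{equation}\label{disj}
U(s)\cap U(t)=\emptyset .
\end{equation}

Triangulate the sphere as the double of an $(m+1)$-gon, so that each edge joins different holes. By \eqref{disj} and the assumption on $g$, the elements at the two ends of an edge cannot have a common axis. So Lemma \ref{surface} applies. It gives a hyperbolic surface $Y$ of area $2\pi(m-1)$, whose holes are cusps or boundary geodesics, and an equivariant $1$-Lipschitz map $f:\widetilde Y\to\bh^n$.

For $i\ge1$ let $N_i\subset Y$ be the image of the open horoball neighbourhood, or collar, in $\widetilde Y$ of a lift of the hole $i$. We choose its size so that it would give area $2\pi$ if it were embedded. The sets $U(s)$ were defined so that $f$ maps this neighbourhood into $U(s)$ for the corresponding conjugate $s$ of $s_i$. Hence $N_i$ does not meet the boundary geodesic $0$. A shortest arc between two holes is simple, so by \eqref{disj} the $N_i$ are pairwise disjoint.

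They cannot all be embedded, since $2\pi m>2\pi(m-1)$. If $N_i$ is not embedded, it contains a shortest essential arc from the hole $i$ to itself. This arc is a simple geodesic, orthogonal to the boundary or running into the cusp. It cuts off a part $Y'$ which does not contain the hole $0$ and has $m'\ge1$ other holes. By the Gauss--Bonnet formula, $Y'$ has area $2\pi m'-\pi$. Choose $i$ with the least $m'$. The sets $N_j$ of these $m'$ holes lie in $Y'$, and they are embedded by minimality. Their total area is $2\pi m'$, a contradiction.
\end{proof}

Put $\varphi(x)=\min\{|s|_x:s\in\Sigma\setminus\{1\}\}$. This function is $\Gamma$-invariant and $2$-Lipschitz. Let $G(x)$ be the group generated by all $s\in\Sigma$ with $|s|_x\le12$. The second lemma is in the spirit of Parkkonen and Paulin \cite{PP}.

\begin{lemma}\label{thick}
If all groups $G(x)$ are elementary, then $\varphi>4.5$ on the axis of some loxodromic element of $\Gamma$.
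\end{lemma}

\begin{proof}
Given $x$, let $H$ be a point or a line preserved by $G(x)$, and use the notation of \eqref{disp}. Increasing $\rho$ strictly increases all non-zero displacements of elements of $G(x)$. Therefore $\varphi(x_0)>7.4$ at a maximum point $x_0$ of $\varphi$.

Let $\varphi(x)\ge7.4$. We claim that \emph{within the angle $77^\circ$ of any direction at $x$ there is a segment of length $2.3$ on which $\varphi>6.3$ and at whose end $\varphi\ge7.4$}. Since $12-2\cdot2.3=7.4$, it suffices to consider $s\in\Sigma$ with $7.4\le\delta=|s|_x\le12$.

Let $\psi$ be the angle at $x$ between $sx$ and the direction of decreasing $\rho$. Computing $\ip{sx}e$ in two ways, we get
$$
\cos\psi=\tanh\rho\ \frac{\cosh\delta-\ip e{se}}{\sinh\delta}.
$$
The fraction lies between $\tanh3.7$ and $\coth3.7$. So all these angles $\psi$ lie in a subinterval of $[0,90^\circ]$ of length at most $\arccos(\tanh^23.7)<5^\circ$. Turning the given direction by less than $2\cdot36^\circ+5^\circ$, we obtain a direction making angles $\theta_1,\theta_2\ge36^\circ$ with $sx$ and $s^{-1}x$, for all our $s$.

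Let $y$ be at distance $t$ from $x$ in this direction, and put $P_i=\cosh t-\sinh t\cos\theta_i$. Then $\sinh t\sin\theta_i\le P_i\cot18^\circ$. Decomposing $y$ and $sy$ along the span of $x,sx$ and its orthogonal complement, we obtain
$$
2\cosh|s|_y\ge e^\delta P_1P_2-2\sinh^2t\,\sin\theta_1\sin\theta_2\ge(e^{7.4}-19)P_1P_2 .
$$
We always have $P_i\ge\sin36^\circ$, which gives $|s|_y>6.3$. For $t=2.3$ we have $P_i>1.04$, which gives $|s|_y>7.4$. The claim is proved.

In the upper half-space model, apply the claim repeatedly to the downward direction, starting at $x_0$. We get a broken line $x_0x_1x_2\dots$ on which $\varphi>6.3$. If $h_i$ is the height of $x_i$, then
$$
h_{i+1}\le h_i/(\cosh2.3+\sinh2.3\,\cos77^\circ)<h_i/6,
$$
and the horizontal shift from $x_i$ to $x_{i+1}$ is at most $h_i\tan38.5^\circ<0.8\,h_i$. So the $x_i$ converge to a boundary point. Their distances to the vertical line through it are less than $\operatorname{arsinh}0.96<0.86$. By convexity the same holds for the whole broken line. Thus $\varphi>4.58$ on a vertical ray.

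By cocompactness, there are tangent vectors of this ray which are far apart but arbitrarily close modulo $\Gamma$. The closing lemma gives the required axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Theorem \ref{thnarrow}, it is enough to show that $\Sigma=\Sigma(\T)$ contains a narrow set whenever a closed set $\T$ generates $\Gamma$. Assume that it does not, that is, all $G(x)$ are elementary.

Let $s\in\Sigma\setminus\{1\}$ and $x\in U(s)$. If $s$ has finite order, then $|s|_x<3.73$. Let $s$ be loxodromic, with axis $H$ and $b=\ell(s)$. If $b\le2$, then $\sinh(|s|_x/2)\le\sqrt{1+\pi^2}\,\sinh1$, and $|s|_x<4.5$. If $b\ge2$, then $d(x,H)<1.87$. By (*), the nearest centre $p\in H$ satisfies
$$
\cosh d(x,p)\le\sqrt{1+4\pi^2/b^2}\ \cosh\frac{\min\{b,7.5\}}4<\cosh2.25 ;
$$
by logarithmic convexity it suffices to check $b=2$ and $b=7.5$. In this case $E_H$ also has a loxodromic element moving $x$ by less than $7.5+2\cdot1.87<12$.

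Thus $\varphi\le4.5$ on all $U(s)$. Moreover, if $s$ is loxodromic and $x\in U(s)$, then $G(x)$ has a loxodromic element with the same axis as $s$. This axis is then the only line preserved by $G(x)$.

Now let $x\in U(s)\cap U(t)$. If $s$ or $t$ is loxodromic with axis $H$, the last remark and (*) show that $s,t\in E_H$. Otherwise $s,t\in\T\cap G(x)$. If they have a common fixed point, then $st\in\T$. If not, they both reverse a line $H$ preserved by $G(x)$. Their centres are distinct and lie within $1.87$ of the projection of $x$ to $H$. So $H$ is marked and $s,t\in E_H$.

In all cases $st\in\Sigma$. Now Lemmas \ref{planar} and \ref{thick} contradict each other.
\end{proof}

\section{Narrow sets and their fields}\label{secnarrow}

In this section we prove Theorem \ref{thnarrow}. Let $S\subset\Gamma$ be a narrow set and $G$ the group it generates. We may assume that $1\in S=S^{-1}$.

\subsection{Some general results}

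Conjugation by $\gamma\in\Gamma$ preserves $\operatorname{End}_\bk V$. Hence $\gamma$ is a similitude of $V$ divided by the square root of its totally positive multiplier. In particular $\gamma^2\in O(V)$. The eigenvalues of $\gamma$ are algebraic units, since a power of $\gamma$ preserves a lattice.

Below, $\sigma$ runs over the automorphisms of a Galois number field containing all the numbers considered. We call $\sigma$ \emph{geometric} if it is the identity on $\bk$; the proportion of such $\sigma$ is $1/N$. For geometric $\sigma$ we have $\gamma^\sigma=\pm\gamma$. For the other $\sigma$, the map $\gamma\mapsto\gamma^\sigma$ is an orthogonal representation in a Euclidean space. The height $h(z)$ of an algebraic integer is the mean of $\ln^+|z^\sigma|$. For a unit it is half the mean of $\bigl|\ln|z^\sigma|\bigr|$.

We use two known theorems. The first is an explicit form of a theorem of Amoroso and David.

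\begin{theorem}[{\cite[Cor.~1.6]{AV}}]\label{av}
If $\alpha_1,\dots,\alpha_r$ are multiplicatively independent elements of a number field of degree $D$, then
$$
h(\alpha_1)\cdots h(\alpha_r)\ge D^{-1}\bigl(1050\,r^5\ln(3D)\bigr)^{-r^2(r+1)^2}.
$$
\end{theorem}

\begin{theorem}[\cite{Thom}]\label{thom}
For every $m$ and $\varepsilon>0$ there is a non-trivial reduced word $w$ in two letters such that $\|1-w(u,v)\|\le\varepsilon$ for all $u,v\in U(m)$.
\end{theorem}

The next lemma is a variant of the estimates for $|1-z|$ in \cite{MW}.

\begin{lemma}\label{norm}
Let $z_1,\dots,z_r$ be algebraic units other than roots of unity, and $\Xi\ne0$ an algebraic integer. Suppose that $\ln|\Xi^\sigma|\le\Lambda$ for geometric $\sigma$, and that $|z_i^\sigma|=1$ and $|\Xi^\sigma|\le\frac14\prod_i|1-z_i^\sigma|$ for the other $\sigma$. Then for every integer $J\ge2$
$$
(N-1)\Bigl(\ln4-\frac{r\ln J}{J-1}\Bigr)\le\Lambda+r\ln\frac{J+1}3+\frac{J-2}3\,N\sum_ih(z_i).
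$$
\end{lemma}

\begin{proof}
Put $w_j=2(J-j)/(J(J-1))$ and $Q(z)=\prod_{j=1}^{J-1}|1+z+\dots+z^{j-1}|^{w_j}$. We have $\sum w_j=1$ and $\sum jw_j=(J+1)/3$, so
$$
\ln Q(z)\le\ln\frac{J+1}3+\frac{J-2}3\ln^+|z|.
$$
For $|z|=1$, Hadamard's inequality for the Vandermonde determinant of $1,z,\dots,z^{J-1}$ gives $|1-z|\,Q(z)\le J^{1/(J-1)}$. The mean of $\ln\bigl(|\Xi^\sigma|\prod_iQ(z_i^\sigma)\bigr)$ is non-negative, because norms of non-zero algebraic integers are non-zero integers. Apply the first estimate for geometric $\sigma$ and the second for the others.
\end{proof}

We also need loxodromic elements of $G$ with estimates independent of $n$. The first of the next two lemmas follows Breuillard and Fujiwara \cite{BF}.

\begin{lemma}\label{lox}
For every $K\ge0$ there are a point $y$ and an element $a\in G$ such that $\ell(a)>K$, $|a|_y\le4K+24$, and $|s|_y\le2K+12$ for all $s\in S$.
\end{lemma}

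\begin{proof}
Put $\delta_j=\min_y\max_{s\in S^j}|s|_y$. The minimum exists because $G$ has no fixed point at infinity. We have $\delta_1\le12$, $\delta_{2j}\le2\delta_j$ and $\delta_j\to\infty$. So some $\delta=\delta_j$ lies in $[K+6,2K+12]$. Let it be attained at $y$. It suffices to find $a\in S^{2j}$ with $\cosh(\ell(a)/2)>\cosh(\delta/2)/10$, for then $\ell(a)>\delta-6$. Assume that there is none.

Let $\alpha_g$ be the angle at $y$ between $gy$ and $g^{-1}y$. Applying \eqref{disp} to the axis or a fixed point of $g$, we get
$$
\sinh|g|_y\,\sin\frac{\alpha_g}2=\sinh\frac{|g^2|_y}2\le2\cosh\frac{\ell(g)}2\,\sinh\frac{|g|_y}2 .
$$
Hence $\alpha_g<0.21$ for all $g\in S^{2j}$ with $|g|_y\ge\delta$.

Let $s,t\in S^j$ and $|s|_y=|t|_y=\delta$. Suppose that the triangle $y,sy,ty$ has angle at least $\pi/2$ at $y$. Then $g=s^{-1}t$ has $|g|_y\ge\delta$, and the other two angles are less than $0.01$. So the angles at $y$ between consecutive points of the sequence $sy,\ s^{-1}y,\ gy,\ g^{-1}y,\ t^{-1}y,\ ty$ have sum less than $0.65$, which is absurd. Thus all such angles are acute. Moving $y$ towards one such point $sy$ then decreases all maximal displacements, contrary to the choice of $y$.
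\end{proof}

\begin{lemma}\label{far}
For every $K\ge100$ the group $G$ has two elements $a_1,a_2$ with $\ell(a_i)\ge K$, whose axes $H_1,H_2$ satisfy $K\le d(H_1,H_2)\le CK$. The midpoint $o$ of their common perpendicular is moved by at most $CK$ by $a_1$, $a_2$ and all elements of $S$.
\end{lemma}

\begin{proof}
Take $y$ and $a$ from Lemma \ref{lox}. By \eqref{disp}, the axis $H$ of $a$ is within $CK$ of $y$. Identify $H$ with $\br$ so that $y$ projects to $0$. For some $s\in S$ the line $H'=sH$ has no common end with $H$. The closure of its projection to $H$ is then a bounded segment $[p,q]$.

The line $H'$ passes within $CK$ of both $p$ and $q$. For $q-p\le60$ this follows from $d(H,H')\le CK$, and otherwise from Lemma \ref{broken}. Choose $i,j$ with $-\ell(a)<a^iq\le0$ and $K\le a^jp<K+\ell(a)$. The lines $H_1=a^iH'$ and $H_2=a^jH'$ pass within $CK$ of $y$. Their distance is at least $K$, since this is true of their projections. By Lemma \ref{broken}, $d(o,y)\le CK$. We take for $a_1,a_2$ the corresponding conjugates of $a$.
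\end{proof}

Consider the translates of $H_1$, $H_2$ and their common perpendicular under $\langle a_1,a_2\rangle$. A reduced word in $a_1,a_2$ gives a path along these translates with right angles and sides of length at least $50$. So Lemma \ref{broken} applies to such paths, and the translates form a tree. We call it \emph{the tree of $a_1,a_2$}.

\subsection{Fields from $\F_n(12)$: explicit bounds}

Lemma \ref{lox} with $K=0$ gives a loxodromic $a$ with $|a|_y\le24$, and an element $s\in S$ with $|s|_y\le12$ which does not preserve the axis of $a$.

\medskip
{\bf Case 1: $n=3$.} Replacing $a$ by $a^2$, we may assume that $a$ preserves orientation and $|a|_y\le48$. Let $A,B\in SL_2(\mathbb C)$ represent $a$ and $b=sas^{-1}$. Let $z_a,z_b$ be the ratios of their eigenvalues, and put $\Xi=\tr[A,B]-2$. Then $\Xi\ne0$, since $A$ and $B$ have no common fixed point.

The orientation preserving subgroup of $\Gamma$ is an arithmetic Kleinian group. Its invariant trace field is a quadratic extension of $\bk$ with one complex place, lying over the identity, and its quaternion algebra is ramified at all real places \cite[Ch.~8, 10]{MR}. The numbers $\tr^2A$, $\tr^2B$ and $\Xi$ are integers of this field. So for non-geometric $\sigma$ their conjugates come from a pair in $SU(2)$. If $\theta$ is the angle between the rotation axes of this pair, then
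$$
|\Xi^\sigma|=\tfrac14\,|1-z_a^\sigma|^2\,|1-z_b^\sigma|^2\sin^2\theta .
$$
Since $|[a,b]|_y\le4\cdot48+4\cdot12=240$, we have $|\Xi^\sigma|\le2\cosh120+2$ for geometric $\sigma$. Also $Nh(z_a)=Nh(z_b)=\ell(a)/2\le24$. Lemma \ref{norm} with $r=4$ and $J=14$ gives
$$
0.5742\,(N-1)\le120.1+4\ln5+384<510.6 .
$$
Thus $N\le890$.

\medskip
{\bf Case 2: any $n\ge3$.} Again put $b=sas^{-1}$, now with $|a|_y\le24$. Let $\tau=e^{\ell(a)},\lambda_1,\dots,\lambda_n$ be the eigenvalues of $a$. Let $\pi_a^\pm$, $\pi_b^\pm$ be the spectral projectors for the simple eigenvalues $\tau^{\pm1}$. Put $p(x)=\tau^{-n}\prod_i(x-\lambda_i)$ and
$$
\Xi=\tr\bigl(p(a)p(b)\bigr)\tr\bigl(p(a)p(b^{-1})\bigr)
=\tr(\pi_a^+\pi_b^+)\,\tr(\pi_a^+\pi_b^-)\prod_i(1-\lambda_i/\tau)^4 .
$$
The first expression shows that $\Xi$ is an algebraic integer. The second shows that $\Xi\ne0$, as the axes have no common end.

For non-geometric $\sigma$ the projectors become orthogonal projectors of rank one, and $\pi_b^+\pi_b^-=0$. The two traces on the right then become non-negative numbers with sum at most $1$, so their product is at most $1/4$. For geometric $\sigma$ the first expression gives
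$$
|\Xi^\sigma|\le\bigl((n+1)e^{24}(2e^{48})^{2n}\bigr)^2\le e^{220n}.
$$
In this case the moduli of $\tau^\sigma,\lambda_1^\sigma,\dots,\lambda_n^\sigma$ are $\tau,\tau^{-1},1,\dots,1$ in some order. Hence $N\sum_ih(\lambda_i/\tau)\le(n+1)\ell(a)/2\le16n$.

We apply Lemma \ref{norm} with $r=4n$ and $J=\lceil30\,n\ln n\rceil+1\le n^{4.2}$. It gives
$$
0.826\,(N-1)\le220\,n+16.8\,n\ln n+640\,n^2\ln n\le713\,n^2\ln n .
$$
Thus $N\le900\,n^2\ln n$.

An automorphism fixing $\tau^2$ is geometric, so $\bk\subset\bq(\tau^2)$. The algebraic integer $\tau^2$ has degree at most $(n+1)N$, and its conjugates are bounded by $e^{48}$. Hence $\F_n(12)$ is finite.

\subsection{Fields from $\F_n(12)$: the logarithmic bound}

We look for two short elements with incommensurable translation lengths. The theorem of Amoroso and David was applied to lengths of closed geodesics earlier by Fr\k{a}czyk and Pham \cite{FP}.

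Put $L=\ln(3Nn)$. Apply Lemma \ref{far} with $K=C_1\ln L$, where $C_1$ is a large absolute constant. The tree of $a_1,a_2$ contains $n^2$ translates $l_1,\dots,l_{n^2}$ of $H_1$ within distance $CK\ln n$ of $o$. By Lemma \ref{broken} their mutual distances are at least $K$. Let $A_i\in O(V)$ be the conjugates, with axes $l_i$, of one even power of $a_1$. Let $T$ be their translation length and $\pi_i^\pm$ their spectral projectors as above. The operators $\pi_i^\pm$ and $A_i^{\pm1}-e^T\pi_i^\pm$ have norm at most $1$ at points of $l_i$, hence at most $n^{CK}$ at $o$.

Fix $i\ne j$ and put $D=d(l_i,l_j)$. Let $p_i,p_j$ be the feet of the common perpendicular, $e_i,e_j$ the unit tangent vectors of the oriented axes there, and $\cos\theta=\ip{e_i}{e_j}$. The eigenvectors of $A_i$ for $e^{\pm T}$ are $p_i\pm e_i$, so
$$
\tr(\pi_i^+\pi_j^\pm)=(\cosh D\pm\cos\theta)^2/4 .
$$
Put $\tau_\pm=\exp\ell(A_iA_j^{\pm1})$. These numbers differ from $\tr(A_iA_j^{\pm1})$ by at most $n$. We can therefore choose $T\le CK\ln n$ so that for all $i\ne j$
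\begin{equation}\label{cross}
\bigl|e^{-2T}\tau_\pm-(\cosh D\pm\cos\theta)^2/4\bigr|\le1/(4n^2).
\end{equation}
In particular, $0<\ln\tau_\pm\le CK\ln n$ and $|\ln(\tau_+/\tau_-)|\le Ce^{-K}$.

All conjugates of $\tau_\pm$ other than $\tau_\pm$ and $\tau_\pm^{-1}$ have modulus $1$. So a non-zero power of $\tau_\pm$ generates the same field as $\tau_\pm$. Suppose that $\tau_+$ and $\tau_-$ are multiplicatively dependent. Then they generate the same field $F$, of degree at most $(n+1)N$, and $[F:\bq]\,h(\tau_+/\tau_-)=|\ln(\tau_+/\tau_-)|$. By Theorem \ref{av} with $r=1$, this number is either $0$ or at least $(CL)^{-4}$. For large $C_1$ we conclude that $\tau_+=\tau_-$. Then \eqref{cross} gives $|\cosh D\cos\theta|\le1/(2n^2)$.

The bivector $\omega_i=p_i\wedge e_i$ depends only on the oriented line $l_i$. We have $\ip{\omega_i}{\omega_i}=-1$ and $\ip{\omega_i}{\omega_j}=-\cosh D\cos\theta$. If $\tau_+,\tau_-$ were dependent for all $i\ne j$, the Gram matrix of these $n^2$ bivectors would be strictly diagonally dominant. This is impossible in a space of dimension $n(n+1)/2$.

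So $\tau_+,\tau_-$ are independent for some $i,j$. Put $m_\pm=[\bk(\tau_\pm):\bk]\le n+1$. Then $h(\tau_\pm)=(\ln\tau_\pm)/(Nm_\pm)$, and both numbers lie in a field of degree at most $Nm_+m_-$. Theorem \ref{av} with $r=2$ gives
$$
N\le\ln\tau_+\,\ln\tau_-\,(CL)^{36}\le C(\ln L)^2L^{38}.
$$
By Case 2 above, $L\le C\ln n$. Thus $N\le C(\ln n)^{39}$.

\subsection{Fields from $\F_\rot(12)$}

Now $n\ge4$, the group $\Gamma$ is generated by reflections and rotations, and $S\subset\Sigma(\T_\rot)$. A reflection or rotation $g$ has the eigenvalue $1$ with multiplicity at least $3$, and $-g$ has it with multiplicity at most $2$. So $g^\sigma=g$ for geometric $\sigma$, and $\Gamma\subset O(V)$. In particular, integral linear combinations of elements of $\Gamma$ have traces in the ring of integers of $\bk$. We denote adjoint operators by $*$, so that $\gamma^*=\gamma^{-1}$.

Fix $a_1,a_2,o$ by Lemma \ref{far} with $K=100$. The elements of $S$ may move subspaces of large dimension, and there need not be a rotation with small displacement at $o$. We replace such a rotation by an integral operator of rank at most two.

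\medskip
{\bf Step 1.} \emph{There are $s\in S$, a reflection or rotation $g\in\Gamma$ fixing a point $p$, and the attracting isotropic eigenvector $\xi$ of a loxodromic $c\in G$, such that}
\begin{equation}\label{step1}
(1-g)(1-s)\xi\ne0,\qquad |s|_p\le12,\qquad \|(1-s)o\|_p\le C .
\end{equation}

The vector $(1-s)o$ has square $4\sinh^2(|s|_o/2)\le C$. So the last inequality holds if this vector is orthogonal to a point within distance $2$ of $p$.

Suppose that $S\subset\T_\rot$. Take any loxodromic $c\in G$, an element $s\in S$ with $s\xi\ne\xi$, and a fixed point $p$ of $s$. Then $(1-s)o$ is orthogonal to $p$. As $s$ has finite order, it does not fix $(1-s)\xi$. Since $s$ is a product of reflections and rotations fixing $p$, one of these does not fix $(1-s)\xi$ either.

Otherwise, by (*), $S$ has a loxodromic element $s=c$ with a marked axis. Let $o'$ be the projection of $o$ to this axis. Then $(1-s)o$ is orthogonal to the midpoint of $[o',so']$, and we take the centre $p$ nearest to this midpoint. An element of $\T_\rot$ fixes $p$ and reverses the axis. So some reflection or rotation fixing $p$ does not fix $\xi$. Since $(1-s)\xi$ is a non-zero multiple of $\xi$, we obtain \eqref{step1}.

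\medskip
{\bf Step 2.} \emph{There is an integral linear combination $X$ of elements of $\Gamma$ with the following properties. For non-geometric $\sigma$, the operator $X^\sigma$ is positive semidefinite, with trace at most $B=128$. For the identity embedding,}
\begin{equation}\label{step2}
Xx=\ip x{E_1}E_1+\ip x{E_2}E_2,\qquad\|E_i\|_o\le C,\qquad\ip{E_1}{E_1}\le-1 .
\end{equation}

Put $Z=(1-g)(1-s)$. Let $f_1,f_2$ be an orthonormal basis of the image of $1-g$, which lies in $p^\perp$; for a reflection take $f_2=0$. Put $e_i=Z^*f_i$. By \eqref{step1}, the numbers $|\ip{e_i}{e_i}|$ and $|\ip{e_i}o|$ are at most $C$, so $\|e_i\|_o\le C$.

The function $\nu(\gamma)=\max_i\|\gamma e_i\|_o$ is unbounded on the powers of $c$, because $\ip{e_i}\xi\ne0$ for some $i$. Left multiplication by an element of $S$ changes $\nu$ by a factor at most $C$. Hence for every $A\ge\nu(1)$ there is $\gamma_0\in G$ with $A\le\nu(\gamma_0)\le CA$. We may assume that the maximum is attained on $e=\gamma_0e_1$.

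Since $\ip ee$ is bounded, for large $A$ we have $e=\alpha(o+t)+r$. Here $t$ is a unit tangent vector at $o$, $A/2\le|\alpha|\le CA$ and $\|r\|_o\le C/A$. The vector $t$ makes an angle at least $\pi/2$ with the perpendicular from $o$ to one of the axes, say $H_1$. Let $y_\rho=o\cosh\rho+t\sinh\rho$. Lemma \ref{broken} gives $d(y_\rho,a_1y_\rho)\ge2\rho$. Letting $\rho\to\infty$, we get $\ip{o+t}{a_1(o+t)}\le-1$. Thus $\ip e{a_1e}\le C-A^2/4$.

We now fix an absolute constant $A$ so large that $e+a_1e$ has square at most $-1$, and put
$$
E_i=(1+a_1)\gamma_0e_i,\qquad X=(1+a_1)\gamma_0\,Z^*Z\,\gamma_0^{-1}(1+a_1^{-1}).
$$
Then \eqref{step2} holds. For non-geometric $\sigma$, the operator $X^\sigma$ is positive semidefinite, of rank at most $2$ and norm at most $64$.

\medskip
{\bf Step 3.} We construct non-zero integers of $\bk$. Almost laws were first used for height estimates by Chen, Hurtado and Lee \cite{CHL}. Here the size of the unitary group will not depend on $n$.

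Take the word $w$ of Theorem \ref{thom} for $m=32B^2$ and $\varepsilon=1/(4B)$. Inverting a letter if necessary, we may assume that $w$ begins with $u^{-1}$ or $v^{-1}$. Substitute $u=a_1^M$ and $v=a_2^M$. For a word $\gamma$ in $u,v$ without negative powers, possibly empty, put
$$
\Theta(\gamma)=\tr\bigl(\gamma X\gamma^{-1}(1-w)X(1-w)^*\bigr)=\sum_{i,j}\ip{\gamma E_i}{(1-w)E_j}^2 .
$$
This is an integer of $\bk$.

The words $\gamma$ and $w$ do not begin with the same letter. So the path from $\gamma o$ to $wo$ in the tree of $a_1,a_2$ passes within $C$ of $o$. Lemma \ref{broken} gives $d(\gamma o,wo)\ge d(\gamma o,o)+50M-C$. By \eqref{step2}, the vector $E_1$ is proportional to a point $z\in\bh^n$ with $d(o,z)\le C$. We can therefore fix an absolute constant $M$ such that $d(\gamma z,wz)>d(\gamma z,z)$ for all $\gamma$. Then $\ip{\gamma E_1}{(1-w)E_1}\ne0$, and $\Theta(\gamma)\ne0$.

\medskip
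{\bf Step 4.} We show that the conjugates of $\Theta(\gamma)$ are small on average. Put
$$
\M(Y)=\tfrac13\bigl(Y+uYu^{-1}+vYv^{-1}\bigr),\qquad
T=\frac1J\sum_{j=0}^{J-1}\M^j(X)=\sum_\gamma p_\gamma\,\gamma X\gamma^{-1}.
$$
Here $p_\gamma$ is a probability distribution on the words of length less than $J$ without negative powers.

Fix a non-geometric $\sigma$, apply it to all operators, and omit it from their notation. For the Hilbert--Schmidt norm we have
$$
\|uY-Yu\|_2^2+\|vY-Yv\|_2^2\le9\bigl(\|Y\|_2^2-\|\M(Y)\|_2^2\bigr).
$$
Summing over $Y=\M^j(X)$ and using the Cauchy--Schwarz inequality, we see that $\|uT-Tu\|_2$ and $\|vT-Tv\|_2$ are at most $3B/\sqrt J$.

Put $\eta=1/(32B)$. Since $T\ge0$ and $\tr T\le B$, at most $m$ eigenvalues of $T$ are $\ge\eta$. So $[\eta,2\eta]$ contains an open interval of length $\eta/(m+1)$ free of eigenvalues. Let $P$ be the spectral projector for the eigenvalues above this interval. Its rank is at most $m$, and $T\le BP+2\eta$. Comparing matrix entries in an eigenbasis of $T$, we get
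$$
\|uP-Pu\|_2,\ \|vP-Pv\|_2\le3B(m+1)/(\eta\sqrt J).
$$
Take the orthogonal factors in the polar decompositions of the block diagonal parts of $u$ and $v$. They commute with $P$ and differ from $u,v$ by at most $C/\sqrt J$ in operator norm. Theorem \ref{thom} applies to their restrictions to the image of $P$. Hence, for a sufficiently large absolute constant $J$, we have $\|P(1-w)\|\le2\varepsilon$. It follows that
$$
\|(1-w)^*T(1-w)\|\le4B\varepsilon^2+8\eta=1/(2B),
$$
and therefore
$$
\sum_\gamma p_\gamma\,\Theta(\gamma)^\sigma=\tr\bigl((1-w)^*T(1-w)X\bigr)\le\tfrac12 .
$$

All the numbers $\Theta(\gamma)^\sigma$ are positive. For the identity embedding, $\Theta(\gamma)\le C$ by \eqref{step2}, since $w$, $M$ and $J$ are now fixed. By concavity of the logarithm,
$$
0\le\sum_\gamma p_\gamma\ln N_{\bk/\bq}\bigl(\Theta(\gamma)\bigr)\le C-(N-1)\ln2 .
$$
Thus $N$ is bounded by an absolute constant.

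Finally, consider the integer $\beta=\tr(u^kXu^{-k}X)=\sum_{i,j}\ip{u^kE_i}{E_j}^2$ of $\bk$. It is at least $\cosh^2(k\ell(u))$, so $B^2<\beta\le C$ for a suitable absolute constant $k$. For non-geometric $\sigma$ we have $0\le\beta^\sigma\le B^2$. Hence $\bk=\bq(\beta)$. The degree and the conjugates of $\beta$ are bounded independently of $n$, so $\F_\rot(12)$ is finite. Theorem \ref{thnarrow} is proved.

\section{Appendix: Some results about\\ hyperbolic geometry}

Both lemmas below are variants of standard facts.

\begin{lemma}\label{broken}
Let a broken line with ends $x,y$ have all angles at least $\pi/2$, and all sides, except possibly the first and the last, of length at least $50$. Then every vertex $z$ lies within distance $1$ of $[x,y]$, and $d(x,y)\ge d(x,z)+d(z,y)-1$. In particular, $d(x,y)$ is at least the length of the line minus the number of its inner vertices.
\end{lemma}

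\begin{proof}
By induction along the line, the segments $[z,x]$ and $[z,y]$ make angles less than $0.01$ with the corresponding sides at $z$. So the triangle $xzy$ has angle at least $\pi/2-0.02$ at $z$. The statements follow from the trigonometry of this triangle.
\end{proof}

\begin{lemma}\label{surface}
Let $Y_0$ be a punctured sphere with an ideal triangulation, and $\pi_1(Y_0)\to\Gamma$ a homomorphism. Suppose that the peripheral elements at the two ends of an edge of $\widetilde Y_0$ never map to loxodromic elements with a common axis. Then $Y_0$ is the interior of a complete hyperbolic surface $Y$ of finite area with geodesic boundary, which has an equivariant $1$-Lipschitz map $f:\widetilde Y\to\bh^n$. A puncture with image of finite order becomes a cusp. A puncture with loxodromic image $s$ becomes a boundary geodesic of length $\ell(s)$, whose lifts are mapped onto the corresponding axes.
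\end{lemma}

\begin{proof}
Assign equivariantly to each vertex of $\widetilde Y_0$ a fixed point of the corresponding element of $\Gamma$: in $\bh^n$ if it has finite order, and at infinity otherwise.

Suppose that a triangle receives points $p,q,r\in\bh^n$, not necessarily distinct. Put $a=d(p,q)$, $b=d(p,r)$, $c=d(q,r)$. In an ideal triangle $PQR$ choose horocycles at the vertices which leave segments of lengths $a,b,c$ on the sides $PQ$, $PR$, $QR$. Map these segments isometrically onto the sides of $pqr$, and the remaining rays to its vertices.

We check that this map is $1$-Lipschitz. Take points on $PQ$ and $PR$ at signed distances $\alpha,\beta$ from the horocycle at $P$. The hyperbolic cosine of their distance is
$$
\cosh(\alpha-\beta)+\tfrac12e^{c-a-b+\alpha+\beta}.
$$
This increases in $\alpha$ for $\alpha\ge a$ and in $\beta$ for $\beta\ge b$, so we may assume $\alpha\le a$ and $\beta\le b$. If $\alpha\le0$ or $\beta\le0$, the images are at distance at most $|\alpha-\beta|$. Otherwise the hyperbolic cosine of their distance is
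$$
\cosh(\alpha-\beta)+\frac{\sinh\alpha\,\sinh\beta}{\sinh a\,\sinh b}\bigl(\cosh c-\cosh(a-b)\bigr),
$$
which is not larger. By Valentine's hyperbolic version of Kirszbraun's theorem \cite{Val}, the map extends to a $1$-Lipschitz map of the whole triangle.

Points at infinity assigned to one triangle are distinct by assumption, and we treat them by passing to the limit. Near such a vertex, points of the two sides lying on one horocycle are mapped to one horosphere.

Glue the triangles so that the chosen horocycles and the maps agree on the edges. Around a puncture with image of finite order the horocycles close up, and we get a cusp. Around a puncture with loxodromic image $s$ they return shifted by $\ell(s)$, so the completion adds a closed geodesic of this length \cite[Sec.~3.4]{Thu}. The map extends to the completion. It sends a lift of this geodesic to an $s$-invariant curve with period of length at most $\ell(s)$, which must be the axis.
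\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000), 431--449.

\bibitem{AV} F. Amoroso, E. Viada, \emph{Small points on rational subvarieties of tori}, Comment. Math. Helv. 87 (2012), 355--383.

\bibitem{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem{Bel} M. Belolipetsky, \emph{Arithmetic hyperbolic reflection groups}, Bull. Amer. Math. Soc. 53 (2016), 437--475.

\bibitem{BelK} M. Belolipetsky, \emph{Arithmetic Kleinian groups generated by elements of finite order}, arXiv:1610.06147.

\bibitem{BL} M. Belolipetsky, B. Linowitz, \emph{On fields of definition of arithmetic Kleinian reflection groups II}, arXiv:1211.4443.

\bibitem{Br} E. Breuillard, \emph{A height gap theorem for finite subsets of $GL_d(\overline{\bq})$ and nonamenable subgroups}, Ann. of Math. 174 (2011), 1057--1110.

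\bibitem{BF} E. Breuillard, K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem{CHL} L. Chen, S. Hurtado, H. Lee, \emph{A height gap in $GL_d(\overline{\bq})$ and almost laws}, preprint, 2021.

\bibitem{FH} D. Fisher, S. Hurtado, \emph{A new proof of finiteness of maximal arithmetic reflection groups}, arXiv:2207.00258.

\bibitem{FHR} M. Fr\k{a}czyk, S. Hurtado, J. Raimbault, \emph{Topological complexity of arithmetic locally symmetric spaces}, arXiv:2202.13619.

\bibitem{FP} M. Fr\k{a}czyk, L. L. Pham, \emph{Bottom of the length spectrum of arithmetic orbifolds}, arXiv:2207.02332.

\bibitem{Lac} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000), 243--282.

\bibitem{La} C. Lange, \emph{Characterization of finite groups generated by reflections and rotations}, J. Topol. 9 (2016), 1109--1129.

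\bibitem{LM} C. Lange, M. A. Mikhailova, \emph{Classification of finite groups generated by reflections and rotations}, Transform. Groups 21 (2016), 1155--1201.

\bibitem{Lin} B. Linowitz, \emph{Bounds for arithmetic hyperbolic reflection groups in dimension 2}, Transform. Groups 23 (2018), 743--753.

\bibitem{MR} C. Maclachlan, A. W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Springer, 2003.

\bibitem{MW} M. Mignotte, M. Waldschmidt, \emph{On algebraic numbers of small height: linear forms in one logarithm}, J. Number Theory 47 (1994), 43--62.

\bibitem{Nik} V. V. Nikulin, \emph{On ground fields of arithmetic hyperbolic reflection groups. III}, arXiv:0710.2340.

\bibitem{NikT} V. V. Nikulin, \emph{The transition constant for arithmetic hyperbolic reflection groups}, arXiv:0910.5217.

\bibitem{PP} J. Parkkonen, F. Paulin, \emph{Unclouding the sky of negatively curved manifolds}, Geom. Funct. Anal. 15 (2005), 491--533.

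\bibitem{Thom} A. Thom, \emph{Convergent sequences in discrete groups}, Canad. Math. Bull. 56 (2013), 424--433.

\bibitem{Thu} W. P. Thurston, \emph{Three-dimensional geometry and topology}, Vol.~1, Princeton Univ. Press, 1997.

\bibitem{Val} F. A. Valentine, \emph{Contractions in non-Euclidean spaces}, Bull. Amer. Math. Soc. 50 (1944), 710--713.

\end{thebibliography}

\end{document}
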